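\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Orbits in Calder\'on couples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X_0,X_1)$ be a Calder\'on couple, so that $K(\cdot,y)\le K(\cdot,x)$ implies $y=Tx$ for some operator $T$ on the couple. We show that in general $\|T\|$ cannot be bounded independently of $x$ and $y$: there is a Calder\'on couple which is not uniform. However, a uniform bound always exists for approximate solutions of $Tx=y$. It exists for exact solutions if $X_0+X_1$ is separable, if the couple is a dual couple, or if it consists of function lattices with the Fatou property.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X_0,X_1)$ be a Banach couple and let $x\in X_0+X_1$. The {\it orbit} $\Omega(x)$ consists of the vectors $Tx$, where $T$ is a linear map which is a contraction on both $X_0$ and $X_1$. Each $y\in\Omega(x)$ satisfies
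\begin{equation}\label{order}
K(t,y)\le K(t,x),\qquad 0<t<\infty,
\end{equation}
where $K$ is the Peetre functional (see \S\ref{prelim}). We abbreviate \eqref{order} to $y\preceq x$; for $(L_1,L_\infty)$ this is Hardy--Littlewood submajorization. One calls $(X_0,X_1)$ a {\it Calder\'on couple} if $y\preceq x$ implies that
\begin{equation}\label{calderon}
y\in C\,\Omega(x)
\end{equation}
for some $C=C(x,y)$, and a {\it uniform} Calder\'on couple if a single $C$ serves for all $x$ and $y$. Calder\'on couples are those whose interpolation spaces can all be described by the $K$-functional \cite{BK}.

The first example was $(L_1,L_\infty)$, for which $C=1$ \cite{Calderon,Mityagin}. Many others followed, among them all couples of weighted $L_p$-spaces \cite{Cwikel,Sparr}, and these too are uniform. Kalton \cite{Kalton} showed that the two notions agree for certain classes of couples of sequence lattices and rearrangement invariant spaces. Whether every Calder\'on couple is uniform is a long-standing question, which has been raised also for couples of lattices; see \cite{CNS,ACN}. We know of no earlier answer to it.

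We prove that the answer is negative (Theorem \ref{example}). We also prove that it is positive for the couples usually met in analysis. It suffices that the couple be a dual couple or a couple of function lattices with the Fatou property (Theorem \ref{compact}), or that $X_0+X_1$ be separable (Theorem \ref{separable}). Moreover, in every Calder\'on couple \eqref{calderon} holds with a fixed $C$ if the orbit is replaced by its closure in $X_0+X_1$ (Theorem \ref{approx}).

The method for the positive results comes from the work of Kalton, Sukochev and Zanin on orbits in $(L_1,L_\infty)$. In Lemmas 3.6 and 3.7 of \cite{KSZ}, information about each separate element of an orbit is turned into a uniform estimate. A sequence of supposed counterexamples is cut down, using a Fatou norm, so that each involves finitely many scales. The pieces are merged into one element, and the initial scales of that element are then discarded. In a general couple we cut down to $X_0\cap X_1$, merge by means of Lemma \ref{stable}, and discard the initial part with an operator of rank one. What remains is to find a substitute for the Fatou norm. Compactness and separability each supply one, and the counterexample shows that some substitute is needed.

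The last section applies these results to the monotonicity constants of interpolation spaces.

\section{Preliminaries}\label{prelim}

Our reference for interpolation theory is \cite{BK}. The scalars may be real or complex. For a Banach couple $(X_0,X_1)$ put $\Sigma=X_0+X_1$, $\Delta=X_0\cap X_1$ and
$$K(t,x)=\inf\{\|a\|_0+t\|b\|_1:\ x=a+b,\ a\in X_0,\ b\in X_1\}.$$
We use the norms $\|x\|_\Sigma=K(1,x)$ and $\|x\|_\Delta=\max(\|x\|_0,\|x\|_1)$, and $B_\Delta$ is the closed unit ball of $\Delta$. Unless otherwise stated, topological terms for vectors refer to $\|\cdot\|_\Sigma$. The function $K(t,x)$ is concave and increasing in $t$, and $K(t,x)/t$ is decreasing. Hence
$$\min(1,t)\|x\|_\Sigma\le K(t,x)\le\max(1,t)\|x\|_\Sigma.$$
The seminorms
$$\alpha(x)=\lim_{t\to0}K(t,x),\qquad \beta(x)=\lim_{t\to\infty}K(t,x)/t$$
vanish on $X_1$ and $X_0$ respectively. Let $\Sigma^\circ$ be the subspace on which both vanish. Let $\mathcal L$ be the Banach space of linear maps on $\Sigma$ which are bounded on $X_0$ and on $X_1$, with $\|T\|$ the larger of the two operator norms.

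We shall use the $K$-divisibility theorem of Brudnyi and Krugljak \cite{BK}. It gives an absolute constant $\gamma\ge1$ such that, if $K(\cdot,y)\le\varphi_1+\dots+\varphi_m$ with each $\varphi_i$ nonnegative and concave on $(0,\infty)$, then $y=y_1+\dots+y_m$ with $K(\cdot,y_i)\le\gamma\varphi_i$.

Put $p_0(x)=\sup_tK(t,x)$ and $p_1(x)=\sup_tK(t,x)/t$. These functions are lower semicontinuous on $\Sigma$. We call the couple {\it normalized} if $X_j=\{p_j<\infty\}$ and $\|\cdot\|_j=p_j$ for $j=0,1$. In that case a linear map $T$ on $\Sigma$ satisfies
\begin{equation}\label{Knorm}
\|T\|\le c\quad\Longleftrightarrow\quad Tz\preceq cz\ \text{ for all }z\in\Sigma.
\end{equation}
The following known fact allows us to work with normalized couples.

\begin{lem}\label{normalize}
A Calder\'on couple can be normalized by an equivalent renorming of $X_0$ and $X_1$ which does not change $K$.
\end{lem}

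\begin{proof}
Let $\widetilde\Delta$ be the space on which $\max(p_0,p_1)$ is finite. It is complete in this norm and contains $\Delta$. If $0\ne u\in\Delta$, every $y\in\widetilde\Delta$ satisfies $y\preceq cu$ for some $c$, so $y=Tu\in\Delta$ for some $T\in\mathcal L$. If $\Delta=\{0\}$, then $K(t,a+b)=\|a\|_0+t\|b\|_1$ and $\widetilde\Delta=\{0\}$. Thus $\widetilde\Delta=\Delta$, and $\|\cdot\|_\Delta\le c\max(p_0,p_1)$ for some $c$ by the open mapping theorem.

If $p_0(y)\le1$, write $y=a+b$ with $\|a\|_0+\|b\|_1\le2$. Then $K(t,b)\le\min(3,2t)$, so $y\in X_0$ and $\|y\|_0\le2+3c$. The same argument applies to $X_1$. Finally, $K$ is unchanged because $p_j\le\|\cdot\|_j$ and $K(t,a+b)\le p_0(a)+tp_1(b)$.
\end{proof}

In the rest of this section the couple is normalized. Given $x\in\Sigma$, define
$$\psi_s(t)=K(s,x)\min(1,t/s),\qquad 0<s<\infty,$$
together with the limiting functions $\psi_0(t)=\alpha(x)$ and $\psi_\infty(t)=\beta(x)t$.

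\begin{lem}\label{rankone}
If $0\le s\le\infty$ and $K(\cdot,e)\le\psi_s$, then $e\in\Omega(x)$. In particular $\|x\|_\Sigma B_\Delta\subset\Omega(x)$.
\end{lem}

\begin{proof}
We have $\psi_s(t)=p(x)m(t)$, where $p$ is $K(s,\cdot)$, $\alpha$ or $\beta$, and $m(t)$ is respectively $\min(1,t/s)$, $1$ or $t$. In each case $p(z)m(t)\le K(t,z)$ for all $z$. If $p(x)=0$ then $e=0$. Otherwise choose a functional $f$ with $f(x)=1$ and $|f|\le p/p(x)$. By \eqref{Knorm}, the map $z\mapsto f(z)e$ is a contraction.
\end{proof}

\begin{lem}\label{truncate}
{\rm(i)} If $v\in\Delta$, $v\preceq x$ and $0<\theta<1$, then $\theta v\preceq z$ for all $z$ in a neighborhood of $x$.

{\rm(ii)} If $x\in\Sigma^\circ$ and $y\preceq x$, then $(x,y)$ is a limit of pairs $(u,v)\in\Delta\times\Delta$ with $v\preceq7u$.
\end{lem}

\begin{proof}
(i) We may assume $v\ne0$. For a sufficiently large $R$, the inequalities
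\begin{gather*}
K(R,z)>\theta\|v\|_0,\qquad RK(1/R,z)>\theta\|v\|_1,\\
K(t,z)>\theta K(t,v),\qquad 1/R\le t\le R,
\end{gather*}
hold for $z=x$, and hence for $z$ near $x$. By monotonicity of $K(t,z)$ and $K(t,z)/t$, the first two give the required estimate for $t>R$ and $t<1/R$.

(ii) For $z\in\Sigma^\circ$ and $s>0$ write $z=a_s+b_s$ with $\|a_s\|_0+s\|b_s\|_1\le2K(s,z)$. Using $K(t,a_s)\le\|a_s\|_0$ for $t\ge s$ and $K(t,a_s)\le K(t,z)+t\|b_s\|_1$ for $t\le s$, we obtain $a_s\preceq3z$. Therefore
$$z_R=a_R-a_{1/R}=b_{1/R}-b_R$$
lies in $\Delta$ and $z_R\preceq6z$. Also $z-z_R=b_R+a_{1/R}\to0$ as $R\to\infty$. Since $x,y\in\Sigma^\circ$, we may take $v=y_R$ and then $u=x_{R'}$, with $R'$ so large that (i) gives $v\preceq7u$.
\end{proof}

The last lemma of this section reduces our problems to $\Sigma^\circ$.

\begin{lem}\label{reduce}
Suppose $y\preceq x$. There exist $x'\in\Sigma^\circ$ and $y'\preceq\gamma x'$ such that for every $T\in\mathcal L$ there is $T'\in\mathcal L$ with
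$$y-T'x=y'-Tx',\qquad \|T'\|\le5\|T\|+4\gamma.$$
\end{lem}

\begin{proof}
If $\alpha(x)=0$ put $a=0$; otherwise choose $a\in X_0$ with $\|a\|_0\le2\alpha(x)$ and $x-a\in X_1$. Choose $b\in X_1$ symmetrically, with $\|b\|_1\le2\beta(x)$. Then $x'=x-a-b\in\Sigma^\circ$ and
$$K(\cdot,y)\le K(\cdot,x')+2\psi_0+2\psi_\infty.$$
Let $y=y'+a'+b'$ be the decomposition given by $K$-divisibility. By Lemma \ref{rankone} there are operators $S_0,S_1$ of norm at most $2(\gamma+\|T\|)$ with $S_0x=a'-Ta$ and $S_1x=b'-Tb$. Take $T'=T+S_0+S_1$.
\end{proof}

\section{Approximation by the orbit}

We first show how to add a new piece to a pair of comparable vectors without increasing the constant of comparison. Let
$$\mathcal P=\{(u,v)\in\Delta\times\Delta:\ u\ne0,\ v\preceq23u\}.$$
A pair $(u,v)\in\mathcal P$ is {\it stable} if there is $\epsilon>0$ such that $(u+x,v+y)\in\mathcal P$ whenever
\begin{equation}\label{piece}
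x,y\in\Delta,\qquad y\preceq7x,\qquad \|x\|_\Sigma\le\epsilon.
\end{equation}

\begin{lem}\label{stable}
In a normalized couple the stable pairs are dense in $\mathcal P$.
\end{lem}

\begin{proof}
Given $(u_0,v_0)\in\mathcal P$, take $\theta\in(1/2,1)$ close to $1$ and put $v=\theta^3v_0$. By Lemma \ref{truncate}(i), every $u\in\Delta$ near $u_0$ is nonzero and satisfies $v\preceq23\theta^2u$.

Call $j\in\{0,1\}$ degenerate if $\|\cdot\|_j$ is bounded by a multiple of $\|\cdot\|_\Sigma$ on $\Delta$. If $j$ is not degenerate, the set $\{u\in\Delta:\|u\|_j>\|v\|_j\}$ is dense in $\Delta$, and it is relatively open by lower semicontinuity. We can thus choose $u$, as near to $u_0$ as we wish, with $\|u\|_j>\|v\|_j$ for each nondegenerate $j$.

Let $D=\{t:K(t,v)>K(t,u)\}$. We claim that for some $c$,
\begin{equation}\label{onD}
K(t,x)\le c\|x\|_\Sigma K(t,u),\qquad x\in\Delta,\ t\in D.
\end{equation}
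Consider $t\ge1$, where $K(t,u)\ge\|u\|_\Sigma$. If $0$ is degenerate we use $K(t,x)\le\|x\|_0$. If it is not, then $D$ is bounded above, since $K(t,u)\to\|u\|_0>\|v\|_0$, and we use $K(t,x)\le t\|x\|_\Sigma$. The case $t\le1$ is symmetric.

Choose $\epsilon>0$ so that $23\theta^2+7c\epsilon\le23\theta$, and so that $\theta u\preceq u+x$ when $\|x\|_\Sigma\le\epsilon$. Assume \eqref{piece}. Then $u+x\neq0$. For $t\in D$, \eqref{onD} gives
$$K(t,v+y)\le(23\theta^2+7c\epsilon)K(t,u)\le23K(t,u+x).$$
For $t\notin D$ we have
\begin{align*}
K(t,v+y)&\le K(t,u)+7K(t,x)\\
&\le8K(t,u)+7K(t,u+x)\le23K(t,u+x).
\end{align*}
So $(u,v)$ is stable.
\end{proof}

Let us say that a bounded set $\mathcal A\subset\mathcal L$ is {\it large}, with constant $\rho$, if
\begin{equation}\label{large}
y\in\overline{\mathcal Ax+\rho\|x\|_\Sigma B_\Delta}\qquad\text{whenever }x\in\Sigma^\circ,\ y\preceq x.
\end{equation}
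Here $\mathcal Ax=\{Tx:T\in\mathcal A\}$. All our positive results depend on the next proposition.

\begin{prop}\label{gluing}
Let $(X_0,X_1)$ be a normalized Calder\'on couple. If $\mathcal L$ is the union of a sequence of bounded sets $\mathcal A_n$, then one of them is large.
\end{prop}

\begin{proof}
We may assume that the $\mathcal A_n$ are nonempty. We may also assume $\Delta\ne\{0\}$, since otherwise $\Sigma^\circ=\{0\}$ by Lemma \ref{truncate}(ii). Suppose that no $\mathcal A_n$ is large. Put $M_n=\sup_{T\in\mathcal A_n}\|T\|$ and
$$d_{n,\rho}(x,y)=\operatorname{dist}\big(y,\ \mathcal A_nx+\rho\|x\|_\Sigma B_\Delta\big).$$
This function is continuous and positively homogeneous on $\Sigma\times\Sigma$. By Lemma \ref{truncate}(ii), for every $n$ and $\rho$ it is positive at some $(x,y)\in\Delta\times\Delta$ with $y\preceq7x$. Necessarily $x\ne0$, so we may prescribe $\|x\|_\Sigma>0$.

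Let $W_0=\Sigma\times\Sigma$. We construct open sets $W_n$ meeting $\mathcal P$, with $\overline{W_n}\subset W_{n-1}$ and diameter at most $1/n$, such that
\begin{equation}\label{avoid}
Ta\ne b,\qquad (a,b)\in W_n,\ T\in\mathcal A_n.
\end{equation}
Given $W_{n-1}$, Lemma \ref{stable} provides $(u,v)\in\mathcal P$ and $\epsilon>0$ such that \eqref{piece} implies $(u+x,v+y)\in\mathcal P\cap W_{n-1}$. Put
$$\rho=(M_n\|u\|_\Delta+\|v\|_\Delta)/\epsilon,$$
and choose $(x,y)$ as in \eqref{piece} with $\|x\|_\Sigma=\epsilon$ and $d_{n,\rho}(x,y)>0$. For $T\in\mathcal A_n$ we have $Tu-v\in\rho\epsilon B_\Delta$, so
$$\|v+y-T(u+x)\|_\Sigma\ge d_{n,\rho}(x,y).$$
Since $\mathcal A_n$ is bounded, a small ball about $(u+x,v+y)$ serves as $W_n$.

The sets $W_n$ have a common point $(a,b)$. It lies in the closure of $\mathcal P$, so $b\preceq23a$. Hence $b=Ta$ for some $T\in\mathcal L$, contrary to \eqref{avoid}.
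\end{proof}

\begin{thm}\label{approx}
For every Calder\'on couple there is a constant $C$ such that $y\preceq x$ implies $y\in\overline{C\,\Omega(x)}$.
\end{thm}

\begin{proof}
By Lemma \ref{normalize} we may assume the couple is normalized. By Proposition \ref{gluing}, some ball $\{\|T\|\le N\}$ is large, say with constant $\rho$. For $x\in\Sigma^\circ$ the conclusion follows from \eqref{large} and Lemma \ref{rankone}, with $C=N+\rho$. Lemma \ref{reduce} extends it to all $x$, with $C=5\gamma(N+\rho)+4\gamma$.
\end{proof}

\section{The main results}

A Banach function lattice $X$ on a $\sigma$-finite measure space has the {\it Fatou property} if $0\le f_n\uparrow f$ and $\sup\|f_n\|_X<\infty$ imply $f\in X$ and $\|f\|_X=\sup\|f_n\|_X$.

\begin{thm}\label{compact}
A Calder\'on couple is uniform in each of the following cases.

{\rm(i)} The closed unit balls of $X_0$ and $X_1$ are compact in a Hausdorff vector topology on $\Sigma$ weaker than the norm topology.

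{\rm(ii)} $X_0$ and $X_1$ are Banach function lattices with the Fatou property on the same $\sigma$-finite measure space.
\end{thm}

Case (i) includes couples of reflexive spaces. It also includes dual couples $(Y_0^*,Y_1^*)$, where $Y_0\cap Y_1$ is dense in each $Y_j$, and couples of symmetrically normed operator ideals whose unit balls are closed in the weak operator topology.

\begin{proof}
Let $y\preceq x$. By Theorem \ref{approx} there are $T_n$ with $\|T_n\|\le C$ and $T_nx\to y$. In case (i), let $Tz$ be the limit of $T_nz$ in the given topology along a fixed free ultrafilter. This exists for $z\in X_0$ and $z\in X_1$, and hence for $z\in\Sigma$. Clearly $T$ is linear, $\|T\|\le C$ and $Tx=y$.

In case (ii), the function lattice $\Sigma$ embeds continuously in $L_1(\nu)$ for some finite measure $\nu$ equivalent to the given one. The Fatou property makes the unit balls of $X_0$ and $X_1$ closed in measure. Let $P$ be the band projection of $L_1(\nu)^{**}$ onto $L_1(\nu)$. By a theorem of Bukhvalov and Lozanovskii \cite{BL}, if $B\subset L_1(\nu)$ is bounded, convex and closed in measure, then $P$ maps the weak$^*$ closure of $B$ into $B$. We may therefore define $Tz$ by applying $P$ to the weak$^*$ limit of $T_nz$ along the ultrafilter. Again $\|T\|\le C$ and $Tx=y$.
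\end{proof}

In the separable case there need not be any such limiting procedure. We construct instead several operators whose errors occur at different scales, and average them.

\begin{thm}\label{separable}
If $(X_0,X_1)$ is a Calder\'on couple and $X_0+X_1$ is separable, then the couple is uniform.
\end{thm}

\begin{proof}
Assume the couple is normalized. Let $(z_i)$ be dense in the unit ball of $\Sigma$, and give $\mathcal L_N=\{\|T\|\le N\}$ the metric $\sum_i2^{-i}\|(S-T)z_i\|_\Sigma$. This induces pointwise convergence. The space $\mathcal L_N$ is separable, and it is complete by \eqref{Knorm}.

Call a subset of $\mathcal L$ negligible if it is covered by countably many bounded sets which are not large. By Proposition \ref{gluing}, some $\mathcal L_N$ is not negligible. The union of its negligible open subsets is negligible, by the Lindel\"of property. Let $\mathcal F$ be the complement of this union in $\mathcal L_N$. Then $\mathcal F$ is closed and nonempty. If an open set meets $\mathcal F$ in a negligible set, it is itself negligible and so misses $\mathcal F$. Thus every nonempty relatively open subset of $\mathcal F$ is large. Let $\rho$ be a constant in \eqref{large} for $\mathcal F$ itself, and put $C=N+\gamma(\rho+4N+4)$.

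\begin{lem}\label{half}
If $x\in\Sigma^\circ$ and $y\preceq x$, there is $T\in\mathcal L$ with $\|T\|\le C$ and $y-Tx\preceq x/2$.
\end{lem}

\begin{proof}
We may assume $\|x\|_\Sigma=1$, so that $\psi_1(t)=\min(1,t)\le K(t,x)$. Put $\eta=1/(6\gamma)$ and fix an integer $r\ge(N+1)/\eta$.

The ratio $h(t)=K(t,x)/\psi_1(t)$ decreases on $(0,1]$ and increases on $[1,\infty)$. Let $H$ be the union of those of these two intervals on which it is unbounded. We shall choose numbers $R_j\uparrow\infty$, and we write $J_j=[1/R_j,R_j]$. First take $R_1=R\ge1$ so that $2K(R,x)\ge\|x\|_0$ if $x\in X_0$, and $2RK(1/R,x)\ge\|x\|_1$ if $x\in X_1$. Then
\begin{equation}\label{ends}
K(t,x)\le2\psi_R(t)+2\psi_{1/R}(t),\qquad t\notin H\cup J_1.
\end{equation}

Set $\mathcal O_j=\mathcal F$ and $\rho_j=\rho$ for $1\le j\le r$. At step $j\ge1$ we are given $R_j$ and a relatively open set $\mathcal O_j\subset\mathcal F$, large with constant $\rho_j$. The set
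$$\{T\in\mathcal O_j:\ \operatorname{dist}(y-Tx,\rho_jB_\Delta)<\eta/R_j\}$$
is nonempty and open in $\mathcal F$. Choose a nonempty relatively open $\mathcal O_{j+r}\subset\mathcal F$, of diameter at most $1/j$, whose closure lies in this set. Let $\rho_{j+r}$ be a constant for $\mathcal O_{j+r}$. Then choose $R_{j+1}\ge2R_j$ so that
\begin{equation}\label{far}
\rho_{j+r}\le\eta h(t),\qquad t\in H\setminus J_{j+1}.
\end{equation}

By completeness, for $1\le l\le r$ there is an operator $T_l$ belonging to every $\mathcal O_j$ with $j\equiv l \pmod r$. Since $\max(1,t)\le R_j\psi_1(t)$ on $J_j$, we have
\begin{equation}\label{near}
K(t,y-T_lx)\le\rho_j\psi_1(t)+\eta K(t,x),\qquad t\in J_j,\ j\equiv l.
\end{equation}

Fix $t\in H\cup J_1$, let $i$ be the least index with $t\in J_i$, and suppose $i\le j\le i+r-2$. If $j\le r$ then $\rho_j=\rho$. If $j>r$ then $1<j-r+1<i$, so $t\in H\setminus J_{j-r+1}$, and \eqref{far} gives $\rho_j\psi_1(t)\le\eta K(t,x)$. By \eqref{near}, the estimate
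$$K(t,y-T_lx)\le\rho\psi_1(t)+2\eta K(t,x)$$
therefore holds for at least $r-1$ values of $l$. For all $l$ we have $y-T_lx\preceq(N+1)x$. Put $S=r^{-1}\sum_lT_l$. Using \eqref{ends} for the remaining values of $t$, we obtain on all of $(0,\infty)$
$$K(\cdot,y-Sx)\le3\eta K(\cdot,x)+\rho\psi_1+2(N+1)(\psi_R+\psi_{1/R}).$$
By $K$-divisibility and Lemma \ref{rankone}, $y-Sx=e+S'x$ with $e\preceq3\gamma\eta x=x/2$ and $\|S'\|\le\gamma(\rho+4N+4)$. Take $T=S+S'$.
\end{proof}

We return to the theorem. For $x\in\Sigma^\circ$ and $y\preceq x$, repeated use of Lemma \ref{half} gives $y=\sum_{i\ge0}2^{-i}S_ix$ with $\|S_i\|\le C$. Hence $y\in2C\,\Omega(x)$. The case of arbitrary $x$ follows from Lemma \ref{reduce}.
\end{proof}

We now show that the closure in Theorem \ref{approx} cannot be removed in general.

\begin{thm}\label{example}
There is a Calder\'on couple $(X_0,X_1)$, with $X_1\subset X_0$, which is not uniform. In fact, for each $n\in\mathbb N$ there are $x_n,y_n\in X_0$ with the same $K$-functional such that $Tx_n=y_n$ implies $\|T\|\ge n$.
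\end{thm}

We start from a couple consisting of $c_0$ and a weighted $\ell_\infty$-space, and enlarge $c_0$. This leaves the $K$-functionals of the old vectors unchanged, but operators must now extend to the larger space. The use of an almost disjoint family to build such an enlargement goes back to Johnson and Lindenstrauss \cite{JL}.

\begin{proof}
A family of infinite subsets of $\mathbb N$ is almost disjoint if distinct members have finite intersection. For $g:\mathbb N\to\mathbb N$, call $A\subset\mathbb N$ {\it $g$-sparse} if $l>g(k)$ whenever $k<l$ both lie in $A$. The first lemma is an easy relative of the refinement theorem of \cite{BV}.

\begin{lem}\label{family}
There are a free ultrafilter $\mathcal U$ on $\mathbb N$ and an almost disjoint family $\mathcal D$ such that, for every $g:\mathbb N\to\mathbb N$, each $U\in\mathcal U$ contains a $g$-sparse member of $\mathcal D$.
\end{lem}

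\begin{proof}
Take an almost disjoint family $\mathcal D_0$ of cardinality $\mathfrak c=2^{\aleph_0}$. The sets which have infinite intersection with fewer than $\mathfrak c$ of its members form a proper ideal containing the finite sets. Let $\mathcal U$ be an ultrafilter disjoint from this ideal. There are $\mathfrak c$ pairs $(U,g)$. By a recursion of length $\mathfrak c$, assign to them distinct sets $D\in\mathcal D_0$ with $D\cap U$ infinite. For each pair choose an infinite $g$-sparse subset of $D\cap U$. These subsets form $\mathcal D$.
\end{proof}

Let $I=\{(k,n):k\in\mathbb N,\ 0\le n\le k\}$ and $w_k=4^{k^2}$. Let $Z$ be the space of functions on $I$ with
$$\|u\|_Z=\sup_{(k,n)\in I}w_k|u(k,n)|<\infty.$$
It is a dense subspace of $c_0(I)$. Write $[u]$ for the class of $u$ in $\mathcal C=\ell_\infty(I)/c_0(I)$.

Choose distinct exponents $q(n,A)\in(2,3)$ for $n\in\mathbb N$ and $A\in\mathcal D$. Put $E_{n,A}=\ell_{q(n,A)}(\omega_1)$, where $\omega_1$ is the first uncountable ordinal. By Parovi\v cenko's theorem \cite{Par}, every Banach space of density at most $\aleph_1$ embeds isometrically in $\ell_\infty/c_0$. We may thus embed $E_{n,A}$ isometrically into the classes in $\mathcal C$ supported on $I\cap(A\times\{n\})$. By almost disjointness, for fixed $n$ these embeddings combine into an isometry
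$$\iota_n:V_n\to\mathcal C,\qquad V_n=\Big(\bigoplus_{A\in\mathcal D}E_{n,A}\Big)_{c_0}.$$
For $B\subset\mathbb N$, let $V_{n,B}$ be the closed span in $V_n$ of those $E_{n,A}$ for which $A\cap B$ is infinite.

Consider the following family of contractions $\phi_\lambda:G_\lambda\to\mathcal C$, where $n$ ranges over $\mathbb N$:
\begin{itemize}
\item[(a)] $\iota_n:V_n\to\mathcal C$, with label $\lambda=n$;
\item[(b)] every operator $\chi:V_n\to\mathcal C$ with $\|\chi\|\le1/n$, with label $\lambda=(n,\chi)$;
\item[(c)] for each $B\notin\mathcal U$, every contraction $\chi:V_{n,B}\to\mathcal C$, with label $\lambda=(n,B,\chi)$.
\end{itemize}
Let $V$ be the $\ell_1$-sum of the spaces $G_\lambda$, and define the contraction $\phi:V\to\mathcal C$ by $\phi v=\sum_\lambda\phi_\lambda v_\lambda$. Our couple is
$$X_0=\{(u,v)\in\ell_\infty(I)\oplus V:\ [u]=\phi v\},\qquad X_1=Z\oplus\{0\},$$
with norms $\max(\|u\|_\infty,\|v\|_V)$ and $\|u\|_Z$. The map $(u,v)\mapsto v$ takes the open unit ball of $X_0$ onto that of $V$. Its kernel is the closure of $X_1$, and we identify this kernel with $c_0(I)$. We have $K(t,(u,v))\ge\|v\|_V$. For $u\in c_0(I)$ the $K$-functional is that of the couple $(c_0(I),Z)$. Splitting $u$ according to whether $tw_k\le1$, we see that
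\begin{equation}\label{Kformula}
\tfrac12K(t,u)\le\max_{(k,n)\in I}|u(k,n)|\min(1,tw_k)\le K(t,u).
\end{equation}

\begin{lem}\label{isCalderon}
$(X_0,X_1)$ is a Calder\'on couple.
\end{lem}

\begin{proof}
Let $y\preceq x=(u,v)$. If $v\ne0$, take $f\in V^*$ with $f(v)=1$. The map $(u',v')\mapsto f(v')y$ is bounded on $X_0$, vanishes on $X_1$ and sends $x$ to $y$.

If $v=0$, then $x\in c_0(I)$ and $K(t,x)\to0$ as $t\to0$, so $y\in c_0(I)$ also. For each $l$ let $\nu(l)$ be a value of $n$ which maximizes $|x(l,n)|$. By \eqref{Kformula} with $t=1/w_k$, for each $k$ there is an index $l_k$ such that
$$y(k,n)=2a(k,n)\,x(l_k,\nu(l_k)),\qquad 0\le n\le k,$$
with $|a(k,n)|\le\min(1,w_{l_k}/w_k)$. The operator
$$(Sz)(k,n)=a(k,n)\,z(l_k,\nu(l_k))$$
is a contraction on $\ell_\infty(I)$ and on $Z$. Hence it preserves $c_0(I)$ and induces a contraction $\dot S$ on $\mathcal C$. It suffices to find a bounded operator $Q$ on $V$ with $\phi Q=\dot S\phi$, for then $2(S\oplus Q)$ acts on the couple and sends $x$ to $y$.

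We define $Q$ on each summand. A summand of type (b) or (c) is sent by the identity to the one whose label has $\dot S\chi$ in place of $\chi$. For the summand of type (a) with label $n$, put $B_n=\{l:\nu(l)=n\}$. The operator $S$ depends only on the coordinates $(l,\nu(l))$, so $\dot S\iota_n$ vanishes on $E_{n,A}$ whenever $A\cap B_n$ is finite. If $B_n\notin\mathcal U$, we send the summand by the coordinate projection $V_n\to V_{n,B_n}$ to the summand labelled $(n,B_n,\dot S\iota_n|_{V_{n,B_n}})$. If $B_n\in\mathcal U$, we send it by $n$ times the identity to the summand labelled $(n,n^{-1}\dot S\iota_n)$.

In every case $\phi Q=\dot S\phi$ on the summand. The sets $B_n$ are disjoint, so the last case occurs for at most one $n$. Therefore $Q$ is bounded.
\end{proof}

For the lower estimate we need two facts about the summands. Recall that an operator is strictly singular if it is not bounded below on any infinite-dimensional subspace, and that finite sums of such operators are strictly singular. Every closed infinite-dimensional subspace of $\ell_q(\omega_1)$ contains $\ell_q$, and $\ell_q$ contains neither $c_0$ nor $\ell_p$ for $p\ne q$; see \cite{LT}.

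\begin{lem}\label{summands}
{\rm(i)} Let $2<q<3$, and let $G$ be a $c_0$-sum of spaces $\ell_p(\omega_1)$ with exponents $p\in(2,3)\setminus\{q\}$. Every operator from $\ell_q(\omega_1)$ to $G$ is strictly singular.

{\rm(ii)} For every operator $R:V_n\to V$ and every $\epsilon>0$ there is a finite set $F$ of labels such that
$$\sum_{\lambda\notin F}\|(Rv)_\lambda\|\le\epsilon\|v\|,\qquad v\in V_n.$$
\end{lem}

\begin{proof}
(i) Otherwise $G$ has a subspace $Y$ isomorphic to $\ell_q$. Each coordinate projection is strictly singular on $Y$, and hence so is the projection onto any finite set of coordinates. By a gliding hump, $Y$ contains an arbitrarily small perturbation of a normalized disjointly supported sequence. Then $Y$ contains $c_0$, which is impossible.

(ii) Otherwise there are norm one functionals $f_i\in V^*$, supported on disjoint finite sets of labels, with $\|R^*f_i\|>\epsilon$. For all choices of signs, $\|\sum_{i\le m}\pm R^*f_i\|\le\|R\|$. But $V_n^*$ is an $\ell_1$-sum of spaces $\ell_p(\omega_1)$ with $1<p<2$, and so has cotype $2$. This would make $\epsilon\sqrt m$ bounded in $m$.
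\end{proof}

We can now finish the proof of the theorem. Fix $n\ge1$. With $e_{k,j}$ denoting the unit vectors of $c_0(I)$, let
$$x_n=\sum_{k\ge n}w_k^{-1/2}e_{k,n},\qquad y_n=\sum_{k\ge n}w_k^{-1/2}e_{k,0}.$$
These differ by a permutation of $I$ which preserves the weights, so they have the same $K$-functional. Suppose $Tx_n=y_n$ and put $M=\|T\|$.

Since $T$ preserves $X_1$, it restricts to an operator $S$ on $c_0(I)$. The map $(u,v)\mapsto T(u,v)-(S^{**}u,0)$ vanishes on $c_0(I)$ and so factors through $V$. Thus
\begin{equation}\label{form}
T(u,v)=(S^{**}u+Lv,\ Qv),
\end{equation}
where $L:V\to\ell_\infty(I)$ is bounded and $Q:V\to V$ has norm at most $M$.

Put $s_{kl}=(Se_{l,n})(k,0)$ for $k,l\ge n$. The bounds on $c_0(I)$ and $Z$, and the equation $Sx_n=y_n$, give
$$\sum_l|s_{kl}|\le M,\qquad \sum_l|s_{kl}|\frac{w_k}{w_l}\le M,\qquad \sum_ls_{kl}\Big(\frac{w_k}{w_l}\Big)^{1/2}=1.$$
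Using the first bound for $l>k$ and the second for $l<k$, we get
$$|s_{kk}-1|\le M(2^{-2k-1}+2^{-2k+1}),\qquad \sum_{l<k}|s_{kl}|\le4^{-2k+1}M.$$
Choose $g$ so that $\sum_{l>g(k)}|s_{kl}|\le1/k$ for $k\ge n$. Suppose $A$ is an infinite $g$-sparse set and $u\in\ell_\infty(I)$ is supported on $A\times\{n\}$. Then $(S^{**}u)(k,0)-u(k,n)\to0$ as $k\to\infty$ in $A$. Consequently
\begin{equation}\label{lower}
\|[u]\|\le\delta([S^{**}u]),\qquad\text{where }\ \delta([z])=\limsup_{k\to\infty}|z(k,0)|.
\end{equation}
The seminorm $\delta$ is dominated by the norm of $\mathcal C$, and it vanishes on the range of $\iota_n$.

Identify $V_n$ with the summand of type (a) labelled $n$. Given $\epsilon>0$, let $F$ be the set provided by Lemma \ref{summands}(ii) for $Q|_{V_n}$. The union of the sets $B$ occurring in the labels of type (c) in $F$ is not in $\mathcal U$. By Lemma \ref{family} there is a $g$-sparse $A\in\mathcal D$ disjoint from this union.

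Let $F'$ be obtained from $F$ by removing the label $n$ and all labels $(n,\chi)$ of type (b). For $\lambda\in F'$ the exponent $q(n,A)$ does not occur in $G_\lambda$. By Lemma \ref{summands}(i), the operator $v\mapsto((Qv)_\lambda)_{\lambda\in F'}$ is strictly singular on $E_{n,A}$. On the other hand, the countably many coordinates of $L$ are functionals on $E_{n,A}$, each with countable support in $\omega_1$. Hence $E_{n,A}\cap\ker L$ is infinite-dimensional. It therefore contains a unit vector $v$ with
$$\sum_{\lambda\in F'}\|(Qv)_\lambda\|\le\epsilon.$$

Let $u$ be a representative of $\iota_nv$ supported on $A\times\{n\}$. Then $(u,v)\in X_0$, and \eqref{form} gives $[S^{**}u]=\phi Qv$. By \eqref{lower},
$$1\le\delta(\phi Qv)\le\sum_\lambda\delta\big(\phi_\lambda(Qv)_\lambda\big).$$
The labels outside $F$ contribute at most $\epsilon$ to this sum, and so do those in $F'$. The label $n$ contributes nothing, and the labels $(n,\chi)$ contribute at most $\|Qv\|/n$. Thus $1\le2\epsilon+M/n$. Letting $\epsilon\to0$ gives $M\ge n$.
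\end{proof}

In this example $X_0\cap X_1$ is not dense in $X_0$, and the couple is not given as a couple of function lattices. We leave open whether a counterexample can have either of these additional properties. It would have to lie outside the scope of Theorems \ref{compact} and \ref{separable}.

\section{An application to interpolation spaces}

A Banach space $E$ with continuous inclusions $\Delta\subset E\subset\Sigma$ is an {\it exact interpolation space} if each $T\in\mathcal L$ acts on $E$ with norm at most $\|T\|$. In a Calder\'on couple, $x\in E$ and $y\preceq x$ imply $y\in E$. In the next theorem, lower semicontinuity plays the part of the Fatou norm in \cite{KSZ}.

\begin{thm}
For every Calder\'on couple there is a constant $C$ with the following property. If $E$ is an exact interpolation space whose norm is lower semicontinuous in the topology induced by $\Sigma$, then
$$\|y\|_E\le C\|x\|_E,\qquad x\in E,\ y\preceq x.$$
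Semicontinuity can be omitted under the hypotheses of Theorem \ref{compact} or Theorem \ref{separable}, but not in general.
\end{thm}

\begin{proof}
By Theorem \ref{approx}, $y$ is a limit in $\Sigma$ of vectors of $E$-norm at most $C\|x\|_E$. Since $y\in E$, the first assertion follows. If the couple is uniform, then $y\in C\,\Omega(x)$ for a fixed $C$, and no limit is needed.

For the couple of Theorem \ref{example}, let $E_n=\{Tx_n:T\in\mathcal L\}$, with the norm $\|z\|_{E_n}=\inf\{\|T\|:Tx_n=z\}$. This space is complete, being a quotient of $\mathcal L$. It embeds continuously in $\Sigma$, and operators of rank one show that $\Delta$ embeds continuously in it. Composition of operators shows that it is an exact interpolation space. We have $y_n\preceq x_n$ and $\|x_n\|_{E_n}\le1$, whereas $\|y_n\|_{E_n}\ge n$.
\end{proof}

\end{document}
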